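# A Two-Branch Law for the Recall Time of Dynamical Memories in Reservoir Computing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kong and Lai recently proposed, with numerical support, that the cue needed to recall a dynamical memory is fixed by the synchronization rate and the radius of the basin head. We show that a second rate is required. For large random reservoirs storing periodic memories, with the head delimited by an output tolerance, we prove that the critical cue length is the larger of two times. One is the Kong–Lai time. The other is set by how fast the overlaps with all stored states settle. Upper and lower bounds match for tolerances down to any inverse power of the network size. The Kong–Lai relation is asymptotically exact when all memories synchronize equally fast. Otherwise the required cue can be longer, by a factor whose supremum is two. An explicit trained network shows that the second branch also appears when recall is defined by asymptotic basin membership.

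---

How long must a cue last before a network can continue it unaided? A reservoir computer [1] can store several dynamical attractors and retrieve one from a short segment of its signal [2]. Kong and Lai [3] found that the basins of these memories have the octopus shape known from oscillator networks [4,5], with a robust head and unpredictable tentacles. They argued that recall succeeds once generalized synchronization has reduced the initial distance $d_0$ to the head radius $r_{\rm head}$. With synchronization rate $\lambda$, this takes a time

$$
t_{\rm sync}=\frac1\lambda\log\frac{d_0}{r_{\rm head}},\tag{1}
$$

which agreed closely with their simulations. Spin-up times in forecasting are estimated in a similar way [6].

Equation (1) rests on an untested identification. The radius $r_{\rm head}$ is measured with kicks in random directions, but the error left by a cue does not point in a random direction. It is produced by the same weights that produced the stored states, and the readout is built from those states. Are two perturbations of equal length then equally harmful?

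In general they are not. We compute the effect of each, and obtain a recall law in which Eq. (1) is one of two branches. Proofs are given in the Supplemental Material.

We study the standard reservoir of $N$ units,

$$
\mathbf x_{t+1}=\phi(W\mathbf x_t+Vu+\mathbf b),\qquad \phi=\tanh .\tag{2}
$$

The entries of $W$, $V$ and $\mathbf b$ are independent centered Gaussians with variances $g^2/N$, $1$ and $\sigma^2$, where $g>0$ and $\sigma\ge0$. The memories are a fixed finite family of nonzero periodic sequences of vectors. An index $a$ labels a memory together with a phase, $u_a$ is the corresponding value, and $a+1$ is the next phase. The phases of the target are labeled $0,1,2,\dots$, modulo its period.

Each memory drives the network from rest for $\lceil\log^2N\rceil$ periods. The stored state $\mathbf r_a$ is the state just before the last application of $u_a$. The readout is the minimum-norm solution of $W_{\rm out}\mathbf r_a=u_a$. A recall trial starts from a uniform random point of $[-1,1]^N$, applies $u_0,\dots,u_{t-1}$, and then closes the loop with $u=W_{\rm out}\mathbf x$.

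Write $\langle\mathbf x,\mathbf x'\rangle=\mathbf x\cdot\mathbf x'/N$. At large $N$, the overlaps $\langle\mathbf r_a,\mathbf r_b\rangle$ approach the solution of

$$
G_{a+1,b+1}=\mathbb E\,\phi(h_a)\phi(h_b),\qquad
\mathbb E\,h_ah_b=g^2G_{ab}+u_a\cdot u_b+\sigma^2,\tag{3}
$$

where the fields $h$ are centered Gaussians. The current state is described by $m_a=\langle\mathbf r_a,\mathbf x\rangle$ and $q=\langle\mathbf x,\mathbf x\rangle$. These follow the *reduced map*

$$
\begin{aligned}
m_{a+1}^+&=\mathbb E\,\phi(h_a)\phi(h), & \mathbb E\,h_ah&=g^2m_a+u_a\cdot u+\sigma^2,\\
q^+&=\mathbb E\,\phi(h)^2, & \mathbb E\,h^2&=g^2q+|u|^2+\sigma^2 .
\end{aligned}\tag{4}
$$

Its output is $\sum_aw_am_a$, where $w_a=\sum_b(G^{-1})_{ab}u_b$. A recall trial starts at $(m,q)=(0,1/3)$.

Each overlap relaxes with its own multiplier. Using a bar for the average over $t$, define

$$
\kappa_{ab}=g^2\,\mathbb E\,\phi'(h_a)\phi'(h_b),\qquad
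\lambda_a=-\tfrac12\,\overline{\log\kappa_{a+t,a+t}},\qquad
\gamma=\min_a\left(-\overline{\log\kappa_{a+t,t}}\right).\tag{5}
$$

Here $\lambda_a$ is the synchronization rate of the memory containing $a$, and $\lambda=\lambda_0$. We call $\gamma$ the *overlap rate*. The Cauchy–Schwarz inequality and the choice $a=0$ give

$$
\lambda+\lambda_{\min}\le\gamma\le2\lambda,\qquad \lambda_{\min}=\min_a\lambda_a .\tag{6}
$$

These ingredients have precedents. Equations (3) and (4) are recurrent-kernel recursions [7], and $-\lambda$ is the mean-field Lyapunov exponent [8]. Rivkind and Barak [9] showed in mean-field theory that the output near a trained fixed point has low-order linear dynamics, with poles indexed by pairs of stored states. They also noted that the output can relax faster than the state. Readouts aligned with the activity are known to respond weakly to random perturbations [10]. Our contribution is the recall law, together with the finite-size estimates needed to prove it for cues of length up to order $\log N$.

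We make three assumptions, all on the finite-dimensional equations (3)–(5).

1. Every $\lambda_a$ is positive, and $G$ is invertible. Gains $g>1$ are allowed.
2. The target is a linearly stable orbit of the closed-loop reduced map.
3. There is no exact cancellation in the output of the cued reduced map. That is, its error from the start $(0,1/3)$ is not $o(e^{-\gamma t})$, and its linear response to a change of $q$ at phase $0$ of the target is not identically zero.

Assumptions 1 and 2 imply that a large network has an attracting periodic orbit that reproduces the target. We delimit its head by a tolerance $\eta$. A trial *succeeds* if the autonomous orbit converges to this attractor and its output error never exceeds $\eta$. This is stricter than the criterion of Ref. [3], because it excludes returns that follow a large excursion.

The remaining definitions follow Ref. [3]. Fix a reliability $p\in(0,1)$. For a given network, $t_{\rm recall}$ is the shortest cue that succeeds for at least a fraction $p$ of initial states. The radius $r_{\rm head}$ is the infimum of the Euclidean lengths at which an isotropic kick to $\mathbf r_0$ succeeds with probability below $p$. The distance $d_0$ is of order $\sqrt N$, and its prefactor does not affect the result.

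**Theorem 1.** *Under Assumptions 1–3, let $N\to\infty$ and $\eta\to0$ with $\eta\ge N^{-A}$ for some fixed $A$. With probability tending to one over the network,*

$$
\boxed{\,t_{\rm recall}=\max\left\{\frac1\lambda\log\frac{d_0}{r_{\rm head}},\ \frac1\gamma\log\frac{d_0^2}{r_{\rm head}(1+r_{\rm head})}\right\}+O(\log\log N).\,}\tag{7}
$$

*If $A<1$, then $r_{\rm head}\asymp\sqrt{\eta N}$, and the error is a bounded number of steps:*

$$
t_{\rm recall}=\frac2\gamma\log\frac{d_0}{r_{\rm head}}+O(1).\tag{8}
$$

Here $\asymp$ means equality up to constant factors. The relative error of the law tends to zero throughout the stated range.

The two branches come from comparing two output errors. Up to powers of $\log N$, a cue of length $t$ and a kick of length $R$ lead to maximal errors

$$
E_{\rm cue}\approx e^{-\gamma t}+\frac{e^{-\lambda t}}{\sqrt N},\qquad
E_{\rm kick}\approx\frac{R^2}{N}+\frac RN .\tag{9}
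$$

In each expression the first term is systematic and the second is a finite-size fluctuation. The cue leaves systematic errors in the overlaps, which the readout sees directly. A kick changes only $q$ systematically, and it does so at second order. Setting both errors equal to $\eta$ and eliminating $\eta$ gives Eq. (7).

The law cannot be obtained by fitting a ball inside the head. A displacement of length of order $\eta\sqrt N$ along a readout vector already violates the tolerance. In the regime of Eq. (8), contraction to that radius takes twice the time in Eq. (1).

**Corollary.** *In the setting of Theorem 1,*

$$
1-o(1)\le\frac{t_{\rm recall}}{t_{\rm sync}}\le\frac{2\lambda}{\gamma}+o(1),\tag{10}
$$

*and the upper value is attained when $A<1$.*

*(a) If $\lambda=\lambda_{\min}$, then $\gamma=2\lambda$, and Eq. (1) is asymptotically exact over the whole range of tolerances. In this case Assumption 3 holds as soon as $w_t\ne0$ at some phase of the target.*

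*(b) The ratio $2\lambda/\gamma$ is always below two. It comes arbitrarily close to two for networks satisfying all three assumptions.*

Kong and Lai observed that the memories in one reservoir have nearly equal synchronization rates [3]. By Eqs. (6) and (10), this property guarantees the accuracy of their relation in the present model. The new branch matters when the target shares the network with a signal that synchronizes more slowly, such as a weaker one. Each pair of memories obeys a closed subsystem of Eq. (3). Storing more memories therefore leaves $\lambda$ unchanged, but it can lower $\gamma$.

We next remove the tolerance and ask only which attractor is reached, as Ref. [3] does.

**Theorem 2.** *(a) Under Assumption 1, fix a cue length $t$ or a kick size $R/\sqrt N$. Suppose the resulting reduced state lies in the reduced basin of a linearly stable stored orbit. Then the network converges to the corresponding attractor with probability tending to one.*

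*(b) Let $\sigma=0$, and train on the constant scalar signals $u$ (the target), $u-s$ and $u/2$. Fix $u>0$ small, and then $g$ small. For all small $s>0$, both $u$ and $u/2$ are attractors, and the rates satisfy $\gamma<2\lambda$ and do not depend on $s$. Let $\zeta=e^{-\gamma t}$ for a cue and $\zeta=R^2/N$ for a kick. There are constants $c,C>0$, independent of $s$, such that at fixed $s$ and $\zeta$, with probability tending to one, the network converges*

- *to the target if $\zeta\le cs$;*
- *to the memory $u/2$ if $Cs\le\zeta\le c$.*

In this family, $r_{\rm head}\asymp\sqrt{sN}$ in the large-network limit. The cue length beyond which recall stays correct obeys Eq. (8). Equation (1) falls short of it by a number of steps that diverges as the head closes. The overlap branch is therefore not an artifact of the tolerance.

Our results distinguish forgetting an initial state from producing the right output. The first is governed by the target alone. The second involves every stored state, because each contributes to the readout. The rate $\gamma$ can be estimated with the auxiliary-system experiment of Ref. [3], by recording the overlaps of the difference vector with the stored states in addition to its length.

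The theorems are asymptotic, and they concern a fixed set of periodic memories, an interpolating readout and units without leak. We do not establish the riddled-like structure of the tentacles. For untruncated basins, we prove Eq. (8) only in the family above, and Theorem 2(a) supplies the general criterion. Leaky units, chaotic memories and loads growing with $N$ remain open.

## References

[1] H. Jaeger and H. Haas, Science **304**, 78 (2004).

[2] L.-W. Kong, G. A. Brewer, and Y.-C. Lai, Nat. Commun. **15**, 4840 (2024).

[3] L.-W. Kong and Y.-C. Lai, *Basin geometry and reliable recall of dynamical memories in reservoir computing*, arXiv:2609.01914.

[4] Y. Zhang and S. H. Strogatz, Phys. Rev. Lett. **127**, 194101 (2021).

[5] P. Groisman, *The tentacles landscape: geometric properties of high-dimensional basins of attraction*, arXiv:2604.20541.

[6] J. A. Platt *et al.*, *A systematic exploration of reservoir computing for forecasting complex spatiotemporal dynamics*, arXiv:2201.08910.

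[7] M. Hermans and B. Schrauwen, Neural Comput. **24**, 104 (2012); J. Dong, R. Ohana, M. Rafayelyan, and F. Krzakala, arXiv:2006.07310; J. Dong, E. Börve, M. Rafayelyan, and M. Unser, arXiv:2206.03854.

[8] L. Molgedey, J. Schuchhardt, and H. G. Schuster, Phys. Rev. Lett. **69**, 3717 (1992); M. Massar and S. Massar, Phys. Rev. E **87**, 042809 (2013).

[9] A. Rivkind and O. Barak, Phys. Rev. Lett. **118**, 258101 (2017).

[10] F. Schuessler, F. Mastrogiuseppe, S. Ostojic, and O. Barak, *Aligned and oblique dynamics in recurrent neural networks*, arXiv:2307.07654.

[11] E. Bolthausen, Commun. Math. Phys. **325**, 333 (2014); M. Bayati and A. Montanari, IEEE Trans. Inf. Theory **57**, 764 (2011).

---

# Supplemental Material

Put $\|\mathbf x\|^2=\langle\mathbf x,\mathbf x\rangle$ and $\varepsilon=N^{-1/2}\log^4N$. Positive constants $c,C$ may change from line to line, but they do not depend on $N$, $t$ or $\eta$. Trials are followed for $O(\log N)$ steps until Sec. 5 extends them to infinite time.

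Unless another probability is given, estimates hold with probability $1-O(N^{-k})$ for every $k$. This includes the following standard facts:

- $\|W\|_{\rm op}\le3g$, $\|Vu\|\le2|u|$ and $\|\mathbf b\|\le C$.
- The initial state has $q=1/3+O(\varepsilon)$.
- The initial state, or a unit kick direction, has overlap $O(\varepsilon)$ with each $\mathbf r_a$.

Let $F(v,v',k)=\mathbb E\,\phi(h)\phi(h')$ for variances $v,v'$ and covariance $k$. Gaussian integration by parts gives

$$
\partial_kF=\mathbb E\,\phi'(h)\phi'(h'),\qquad \partial_{v'}F=\tfrac12\mathbb E\,\phi(h)\phi''(h').\tag{S1}
$$

By iteration, all derivatives of $F$ are bounded on the convex cone of covariance matrices. We fix a smooth extension beyond that cone.

## 1. One step at finite size

We use Gaussian conditioning [11]. Training and one trial apply $W$ to $O(\log^2N)$ states. Each state is determined by earlier products with $W$ and by randomness independent of $W$. Orthonormalize these states in order of appearance. Given the past, $W$ maps each new unit vector to $g$ times a fresh standard Gaussian vector.

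Collect these vectors, the columns of $V$ and the normalized bias in an $N\times n$ standard Gaussian matrix $Z$, with $n=O(\log^2N)$. Every field that occurs then has the form

$$
W\mathbf x+Vu+\mathbf b=Z\theta,\qquad \theta\cdot\theta'=g^2\langle\mathbf x,\mathbf x'\rangle+u\cdot u'+\sigma^2 .
$$

Since $\theta$ depends on $Z$, we need a uniform estimate. For a standard Gaussian $z\in\mathbb R^n$, let

$$
D(\theta,\theta')=\langle\phi(Z\theta),\phi(Z\theta')\rangle-\mathbb E\,\phi(z\cdot\theta)\phi(z\cdot\theta').
$$

On any ball of fixed radius,

$$
|D|+|\nabla_\theta D|+\|\nabla_\theta\nabla_{\theta'}D\|_{\rm op}\le C\varepsilon .\tag{S2}
$$

Indeed, each entry is an average of $N$ independent centered subexponential variables. By Bernstein's inequality, it exceeds $N^{-1/2}\log^2N$ with probability at most $2e^{-c\log^4N}$. A net of mesh $1/N$ has $e^{O(\log^3N)}$ points, so a union bound applies. The rows of $Z$ have length at most $\log^2N$, which makes interpolation between net points negligible. Passing from entries to norms costs a factor of at most $n$. The same proof applies with $\phi'$ in place of $\phi$.

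Because $\phi'(h)^2$ decreases with $|h|$, it is negatively correlated with $h^2$. Split a unit vector $e$ into parts parallel and perpendicular to $\theta$. This gives

$$
\mathbb E\,\phi'(z\cdot\theta)^2(z\cdot e)^2\le\mathbb E\,\phi'(z\cdot\theta)^2 .
$$

Integrating along the segment from $\theta'$ to $\theta$, and bounding the mixed second difference of $D$ by Eq. (S2), we obtain

$$
\|\phi(Z\theta)-\phi(Z\theta')\|^2\le\left[\mathbb E\,\phi'(z\cdot\theta')^2+C|\theta-\theta'|+C\varepsilon\right]|\theta-\theta'|^2 .\tag{S3}
$$

## 2. Training and local recursions

The function $\psi(v)=F(v,v,v)$ is bounded and increasing, and $\psi(v)/v$ is strictly decreasing. The driven map for $q$ over one period inherits these properties and is positive at zero. It therefore has a unique fixed point, which attracts all $q\ge0$. This determines $G_{aa}$ and $\lambda_a$.

At the limiting variances, the recursion for the overlap of two driven responses has slope at most $\sqrt{\kappa_{aa}\kappa_{bb}}$, by Eq. (S1). By Assumption 1, it is a contraction over a common period. Thus Eq. (3) has a unique solution, and all driven overlaps converge to it.

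The linearized recursion is triangular. Its multipliers are $\kappa_{ab}$ for overlaps and

$$
g^2\,\mathbb E\left[\phi'(h_a)^2+\phi(h_a)\phi''(h_a)\right]\in(0,\kappa_{aa})\tag{S4}
$$

for squared norms. It is therefore exponentially stable, and the errors in Eq. (S2) do not accumulate. Hence $\langle\mathbf r_a,\mathbf r_b\rangle=G_{ab}+O(\varepsilon)$, and the actual readout coefficients are $w_a+O(\varepsilon)$.

Two training states one period apart become close after a bounded time. Equation (S3) then contracts their distance exponentially. The stored states thus form cycles up to a defect $e^{-c\log^2N}$. Over $O(\log N)$ steps of a Lipschitz map, this defect stays below every inverse power of $N$, and we omit it from the formulas.

At target phase $t$, define

$$
\rho=\|\mathbf x-\mathbf r_t\|,\quad \delta m_a=\langle\mathbf r_a,\mathbf x-\mathbf r_t\rangle,\quad \delta q=\|\mathbf x\|^2-\|\mathbf r_t\|^2,\quad \Delta=(\delta m,\delta q).
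$$

Then $|\Delta|\le C\rho$ and $\rho^2=\delta q-2\delta m_t$. The output error is $\sum_aw_a\delta m_a+O(\varepsilon\rho)$. The input error $\delta u$ vanishes during the cue and equals the output error afterward.

Let $\Phi_t$ be the reduced map written in deviations from the target. Equations (S2) and (S3) give

$$
\Delta^+=\Phi_t(\Delta,\delta u)+O(\varepsilon\rho),\tag{S5}
$$

$$
\rho^+\le\left(\sqrt{\kappa_{tt}}+C\rho+C\varepsilon\right)\rho+C|\delta u|.\tag{S6}
$$

The error in Eq. (S5) has two sources, and both are proportional to $\rho$. The sampling error is a difference of two values of $D$ at points $O(\rho)$ apart. Replacing the actual stored overlaps by $G$ costs $O(\varepsilon|\Delta|+\varepsilon|\delta u|)$, because the deviation map vanishes at the origin for every choice of these overlaps.

## 3. The error left by a cue

Let $\bar\Delta_t$ be the deviation along the reduced cue trajectory. We show that

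$$
\rho_t\le Ce^{-\lambda t},\qquad |\Delta_t-\bar\Delta_t|\le C\varepsilon e^{-\lambda t},\qquad \bar\Delta_t=e^{-\gamma t}\left[P_t+o(1)\right],\tag{S7}
$$

where $P_t$ is periodic.

At any fixed time, $\Delta_t=\bar\Delta_t+O(\varepsilon)$. Since $\bar\Delta_t\to0$, the distance $\rho_t$ becomes small after a bounded time, and Eq. (S6) then makes it decay exponentially. The sum of $\rho_t+\varepsilon$ over the trial is consequently bounded. Multiplying the factors in Eq. (S6) proves the first bound.

Choose $\lambda<\lambda'<\gamma$, which is possible by Eq. (6). The triangular linearization provides phase-dependent norms in which $\Phi_t(\cdot,0)$ contracts by $e^{-\lambda'}$ near the origin. Summing the errors in Eq. (S5) proves the second bound.

The quadratic terms along $\bar\Delta_t$ are $O(e^{-2\lambda't})$, and $2\lambda'>2\lambda\ge\gamma$. By Eq. (S4), $\delta q$ also decays at a rate greater than $2\lambda$. The overlap with label $a+t$ therefore obeys a scalar recursion with periodic multiplier $\kappa_{a+t,t}$ and a source decaying at a rate greater than $\gamma$. Solving these recursions proves the last statement. Only the labels that attain the minimum in Eq. (5) contribute to $P_t$.

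## 4. A lower bound on fluctuations

Let $\nu_t\le\rho_t$ be the distance from $\mathbf x_t$ to the span of all states to which $W$ was applied earlier. This span contains the stored states, and $\nu_0^2\ge1/4$. Given the past,

$$
\mathbf x_{t+1}=\phi(\mathbf h+g\nu_t\boldsymbol\xi),
$$

where $\boldsymbol\xi$ is standard Gaussian and $\mathbf h$ is known. The vector $\mathbf h$ lies within $3g\rho_t$ of the field generated by $\mathbf r_t$.

The coordinates of $\mathbf x_{t+1}$ are conditionally independent. By Cauchy–Schwarz against $\xi_i$, the variance of coordinate $i$ is at least

$$
g^2\nu_t^2\left[\mathbb E\,\phi'(h_i+g\nu_t\xi_i)\right]^2 .\tag{S8}
$$

The average of this bound is at least $\nu_t^2(\kappa_{tt}-C\rho_t-C\varepsilon)$. It is also at least $c\nu_t^2$, because $\|\mathbf h\|\le C$ forces half of the $h_i$ to be bounded.

Consider the centered part of $\mathbf x_{t+1}$. Its squared norm has variance $O(\nu_t^4/N)$. Its projection onto the span of the preceding states and the conditional mean has expected squared norm $O(n\nu_t^2/N)$. The inequalities of Chebyshev and Markov now give

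$$
\nu_{t+1}^2\ge\nu_t^2\max\left\{c,\ \kappa_{tt}-Ce^{-\lambda t}-CN^{-1/4}\right\},
$$

except with probability $O(N^{-1/2})$. Multiplying over $t$, we find that outside an event of probability $O(N^{-1/2}\log N)$,

$$
ce^{-\lambda t}\le\nu_t\le\rho_t\le Ce^{-\lambda t}.\tag{S9}
$$

This identifies $\lambda$ with the synchronization rate of Ref. [3].

Some component of the output equals $\langle\mathbf w,\mathbf x\rangle$, where $\mathbf w$ has bounded entries and $\|\mathbf w\|\ge c$. A positive fraction of coordinates then have both a weight of magnitude at least $c$ and $|h_i|\le C$. By Eq. (S8), the next output has conditional variance at least $c\nu_t^2/N$. The centered third absolute moments of its summands total $O(\nu_t^3/N^2)$. The Berry–Esseen theorem yields, for $t\ge1$,

$$
\Pr\left(|W_{\rm out}\mathbf x_t-u_t|\le\eta\right)\le C\eta\sqrt N e^{\lambda t}+CN^{-1/2}\log N .\tag{S10}
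$$

## 5. The closed loop for all time

Assumption 2 provides phase-dependent norms $|\cdot|_t$ in which the closed-loop reduced map contracts near the target. Choose positive periodic weights with $\pi_{t+1}\sqrt{\kappa_{tt}}=e^{-\lambda}\pi_t$, and set

$$
\mathcal V=|\Delta|_t+K\varepsilon\pi_t\rho .
$$

For some $\beta_0<1$, Eqs. (S5) and (S6) give

$$
\mathcal V^+\le(\beta_0+CK\varepsilon)|\Delta|_t+\left(e^{-\lambda}+C/K+C\rho+C\varepsilon\right)K\varepsilon\pi_t\rho .
$$

Fix $K$ large. Since $\rho^2\le C\mathcal V$, there is $\beta<1$ such that $\mathcal V^+\le\beta\mathcal V$ whenever $\mathcal V$ is below a fixed constant. Thus, $k$ steps after release from a small deviation $(\Delta,\rho)$,

$$
|\text{output error}|+\varepsilon\rho_k\le C\beta^k\left(|\Delta|+\varepsilon\rho\right).\tag{S11}
$$

To go beyond $O(\log N)$ steps, let $\mathcal F$ be the autonomous network map. It has Lipschitz constant $O(1)$, and its derivative has Lipschitz constant $O(\sqrt N)$. Choose a multiple $T=O(\log N)$ of the period with $\beta^T\le N^{-3}$. The derivative of $\mathcal F^T$ is then $N^B$-Lipschitz for some fixed $B>0$. Let $J$ be this derivative at $\mathbf r_0$.

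Apply Eq. (S11) to a kick of size $\rho=N^{-B-2}$ in an independent uniform unit direction $\mathbf e$. Such a kick has $|\Delta|\le C\varepsilon\rho$, so $\rho_T\le N^{-2}\rho$. Taylor's theorem gives $\|J\mathbf e\|\le3N^{-2}$. With probability $1-o(1)$, the overlap of $\mathbf e$ with the leading right singular vector of $J$ exceeds $1/N$ in magnitude. Hence $\|J\|_{\rm op}\le3/N$ with probability $1-o(1)$ over the network.

For such networks, $\mathcal F^T$ contracts the ball of radius $N^{-B-1}$ about $\mathbf r_0$ into itself. Its fixed point lies on an attracting periodic orbit, whose distance from the stored cycle is below every inverse power of $N$. This orbit is the target attractor.

For any fixed $B'$, a trial obeying Eq. (S11) comes within $N^{-B'}$ of this fixed point in $O(\log N)$ steps. For $B'$ large, it then converges, and its output error stays below $N^{-A}$ forever.

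## 6. Proof of Theorem 1

*Cues.* By Eqs. (S7) and (S11), a cue succeeds if

$$
e^{-\gamma t}+\varepsilon e^{-\lambda t}\le c\eta .\tag{S12}
$$

Conversely, in a successful trial the feedback differs from the continued cue by at most $\eta$. By Eqs. (S5)–(S7), $\Delta$ then stays within $C(\eta+\varepsilon e^{-\lambda t})$ of $\bar\Delta$ for any bounded number of further steps. By Assumption 3 and the periodicity of $P_t$, a window of bounded length contains a step at which the reduced output error is at least $ce^{-\gamma t}$. Success therefore requires

$$
e^{-\gamma t}\le C\left(\eta+\varepsilon e^{-\lambda t}\right).\tag{S13}
$$

In particular, $t=0$ fails. By Eq. (S10), the success probabilities of all cues with $N^{-1/2}e^{-\lambda t}\ge\eta\log N$ sum to $o(1)$. For the remaining cues, Eq. (S13) requires $e^{-\gamma t}\le C\eta\log^5N$.

Markov's inequality turns these joint probabilities into probabilities over initial states, for all but a vanishing fraction of networks. We obtain

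$$
t_{\rm recall}=\max\left\{\frac1\gamma\log\frac1\eta,\ \frac1\lambda\log\frac1{\eta\sqrt N}\right\}+O(\log\log N).\tag{S14}
$$

*Kicks.* A kick of size $\rho=R/\sqrt N$ has $\delta m=O(\varepsilon\rho)$ and $\delta q=\rho^2+O(\varepsilon\rho)$. It succeeds if $\rho^2+\varepsilon\rho\le c\eta$. This holds for all such radii at once: take a union bound over a polynomially fine grid, and use the $N^{O(1)}$ Lipschitz constant of $O(\log N)$ steps.

For $\rho=o(1)$, the window argument and the second part of Assumption 3 show that success requires $\rho^2\le C(\eta+\varepsilon\rho)$. Moreover, the first output error has a component $\rho\langle\mathbf w,\mathbf e\rangle$ with $\mathbf e$ uniform on the unit sphere. The success probability is therefore at most $C\eta\sqrt N/\rho$.

If $\eta\le N^{-1/2}$, these two facts force failure at the radius with $R(1+R)=\eta N\log^6N$. Hence

$$
\log\left[r_{\rm head}(1+r_{\rm head})\right]=\log(\eta N)+O(\log\log N).\tag{S15}
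$$

*Elimination of $\eta$.* Substitute Eq. (S15) into Eq. (S14). The first entry becomes the second entry of Eq. (7). If $r_{\rm head}\le1$, the other entry becomes $t_{\rm sync}$. If $r_{\rm head}\ge1$, both that entry and $t_{\rm sync}$ are dominated by the first, within the stated error, because $\gamma\le2\lambda$. This proves Eq. (7) for $\eta\le N^{-1/2}$.

Finally, suppose $\eta\ge N^{-A}$ with $A<1$, so that $\varepsilon^2=o(\eta)$. Use $e^{-\lambda t}\le e^{-\gamma t/2}$ and $\varepsilon x\le\alpha x^2+\varepsilon^2/\alpha$ with a small fixed $\alpha$. This absorbs every $\varepsilon$ term in the necessary and sufficient conditions above. It follows that $t_{\rm recall}=\gamma^{-1}\log(1/\eta)+O(1)$ and $r_{\rm head}\asymp\sqrt{\eta N}$. This proves Eq. (8) and the remaining case of Eq. (7). ∎

## 7. Proof of the Corollary

The second entry of Eq. (7) is at most $(2\lambda/\gamma)t_{\rm sync}$, which gives Eq. (10). Equation (8) shows that the upper value is attained.

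*(a)* Equality in $\kappa_{a0}^2\le\kappa_{aa}\kappa_{00}$ requires $\phi'(h_a)$ to be proportional to $\phi'(h_0)$, and hence $h_a=\pm h_0$. For $a\ne0$ this would make $G$ singular. If $\lambda=\lambda_{\min}$, the minimum in Eq. (5) is therefore attained only at $a=0$, and it equals $2\lambda$.

Letting $N\to\infty$ in Eq. (S9) gives $\delta q-2\delta m_t\asymp e^{-2\lambda t}$ along the reduced cue trajectory. Both $\delta q$ and all other overlap errors are $o(e^{-2\lambda t})$. The output error is thus $w_t\delta m_t+o(e^{-2\lambda t})$, with $|\delta m_t|\asymp e^{-2\lambda t}$.

The same holds for the linear response to $q$, since Eq. (S1) shows that $\delta q-2\delta m_t$ is multiplied by exactly $\kappa_{tt}$ at each step. So Assumption 3 holds if some $w_t\neq0$.

This case includes any number of memories with any periods. Take $\sigma=0$, $g\le1$, and let all $u_a$ be mutually orthogonal and of equal length. Then $G=\psi(v)I$ with $v=\mathbb E h_a^2$, and $w_a=u_a/\psi(v)$. The closed-loop multipliers are $\kappa_{00}$, $v\psi'(v)/\psi(v)$ and $v(\mathbb E\phi')^2/\psi(v)$. All lie in $(0,1)$, the last by Cauchy–Schwarz.

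*(b)* The strict bound follows from Eq. (6). For sharpness we first record a sign property. Suppose that $\sigma=0$, all signals are positive scalar constants, and $G_{00}<1/3$. Then, along the reduced cue trajectory,

$$
\delta m_a(t)\le-c\,\kappa_{a0}^{\,t}.\tag{S16}
$$

Indeed, $q_t>G_{00}$ by monotonicity. By Eq. (S1), $F$ increases with the covariance and, at positive covariance, decreases with the variance. Thus $m_a(t)$ lies below the solution obtained by freezing $q=G_{00}$. That solution iterates a smooth, strictly increasing scalar map from $0$ toward $G_{a0}$. Its distance from $G_{a0}$ is therefore $\asymp\kappa_{a0}^t$.

Now take $g=1$ and two signals $u_a=\sqrt2\,k_a\mu$, with $k_0=1$, $k_1=k\in(0,1)$ and $\mu\to0$. Expanding $\phi(h)=h-h^3/3+\cdots$ in Eqs. (3) and (5) gives

$$
\frac{G_{ab}}\mu\to\frac{2k_ak_b}{k_a+k_b},\qquad
\kappa_{ab}=1-(k_a+k_b)\mu+O(\mu^2),\qquad
w_0,\,-w_1\to\sqrt2\,\frac{1+k}{1-k}.
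$$

Assumption 1 holds for small $\mu$, and $2\lambda/\gamma\to2/(1+k)$.

Write $m_a=\alpha G_{a0}+\beta G_{a1}$ and $q=\mu Q$. Up to $O(\mu^2)$ in $C^1$, the closed-loop reduced map is an Euler step of size $\mu$ for

$$
\dot\alpha=(1-Q)\alpha,\qquad \dot\beta=(k-Q)\beta,\qquad \dot Q=2(\alpha+k\beta)^2-2Q^2 .
$$

At the target $(1,0,1)$ the eigenvalues are $k-1,-2,-2$. This proves Assumption 2.

Equation (S16) and $w_1\ne0$ give the first part of Assumption 3. In the linear response to $q$, the three open-loop multipliers are distinct, and $\kappa_{00}^t$ enters the output with coefficient $-w_0/2\ne0$. This gives the second part. Taking $k$ small makes the ratio arbitrarily close to two. Only the target is claimed to be stable in this example. ∎

## 8. Proof of Theorem 2

*(a)* The reduced orbit comes arbitrarily close to the stable memory in finitely many steps. By Eq. (S2), the network follows it over those steps with error $O(\varepsilon)$. Section 5, applied to that memory, gives convergence.

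*(b)* Label the signals $u_0=u$, $u_1=u-s$ and $u_2=u/2$. Use the coordinates

$$
X=\left(m_0,\ \frac{m_0-m_1}{s},\ m_2,\ q\right).
$$

The closed-loop reduced map has the form $X^+=\Psi(y,g^2X)$, with output $y=\ell\cdot X$. Both $\Psi$ and $\ell$ are smooth in $(g^2,s)$ down to $g=s=0$. For $\ell$, this uses the invertibility of the limiting Gram matrix of $\phi(uz)$, $z\phi'(uz)$ and $\phi(uz/2)$, where $z$ is a scalar standard Gaussian.

*The limit $g=0$.* The output obeys $y^+=f(y)=\mathbb E\,\omega(z)\phi(yz)$, where $\omega(z)=\sum_aw_a\phi(u_az)$. As a basis for $\omega$, take the divided differences of $\phi(yz)/y$ in the variable $y^2$ at the nodes $u_a^2$. As $u\to0$, uniformly for $0\le s\le u/4$, they tend to $z$, $-z^3/3$ and $2z^5/15$.

The conditions $f(u_a)=u_a$ become $\mathbb E\,\omega z=1$ and $\mathbb E\,\omega z^3=\mathbb E\,\omega z^5=0$. Hence

$$
\omega\to\frac{35z-14z^3+z^5}{8},\qquad \mathbb E\,\omega z^7\to105 .
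$$

The seventh Taylor coefficient of $\tanh$ is $-17/315$. On $I=[u/4,2u]$ we therefore have

$$
f'=1+o(1),\qquad f(y)-y=-\left[\tfrac{17}3+o(1)\right]y\prod_a\left(y^2-u_a^2\right).\tag{S17}
$$

Only the last divided difference involves $u_2$. Its coefficient in $\omega$ tends to $15/16$, and it contains $\phi(u_2z)$ with a positive weight. Together with $\phi''(h)=-2h+O(h^3)$, this gives

$$
w_2>0,\qquad \mathbb E\,\omega(z)\phi''(uz)=-2u\,[1+o(1)]<0 .\tag{S18}
$$

Fix $u$ small enough for these signs to hold.

*Fixed points for small $g$.* The map $f$ sends $I$ into its interior. For a large constant $L$ and small $g$, the convex region $\{y\in I,\ |X|\le L\}$ is therefore invariant.

Let $f_g(y)$ be the readout of the stationary response to the constant input $y$. It is $C^3$-close to $f$ and satisfies $f_g(u_a)=u_a$. The quotient $[f_g(y)-y]/\prod_a(y-u_a)$ is a third divided difference, so it stays negative on $I$. The three stored states are thus the only fixed points in the region. We have $f_g'<1$ at $u_0$ and $u_2$, and $f_g'>1$ at $u_1$.

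At each fixed point, the Jacobian $J$ has one eigenvalue near $f'$ and the others near zero. By the matrix determinant lemma, $\det(\mathbb 1-J)$ is a positive multiple of $1-f_g'$. Hence $u_0$ and $u_2$ are stable, and $u_1$ is a saddle.

*Basins.* The difference between two orbits in the region satisfies

$$
\delta y^+=\beta\,\delta y+O(g^2|\delta X|),\qquad |\delta X^+|\le K|\delta y|+O(g^2|\delta X|),
$$

with $\beta\in[3/4,5/4]$. Here $K$ is a large constant, chosen before $g$ and $s$.

For small $g$, the cone $|\delta X|\le4K|\delta y|$ is invariant. Inside it, $\delta y$ keeps its sign and $|\delta y^+|\ge|\delta y|/2$. Outside it, $|\delta X^+|\le|\delta X|/2$. Apply this to consecutive points of one orbit. Either the increments decay geometrically, or $y$ is eventually monotone and its increments control those of $X$. In both cases the orbit converges to a fixed point.

Now place the vertex of the cone at the saddle. No other orbit in the cone can converge to the saddle, because convergence along its stable manifold is faster than $4^{-k}$ after $k$ steps. Within the region, the half-cone $\delta y>0$ therefore belongs to the basin of $u_0$. The half-cone $\delta y<0$ belongs to the basin of $u_2$.

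*Cues and kicks.* For small $g$ and $s$, the multiplier $\kappa_{20}$ exceeds $\kappa_{00}$ and $\kappa_{10}$ by a margin independent of $s$, because $\phi'(uz/2)>\phi'(uz)$ for $z\ne0$. Hence $\gamma=-\log\kappa_{20}<2\lambda$, and neither rate depends on $s$. Three displacements are relevant.

1. The target is displaced from the saddle by a vector of length $\asymp s$, with $\delta y=s>0$.
2. A cue leaves a displacement $-A_2e^{-\gamma t}[\mathbf e_{m_2}+o(1)]$ from the target, uniformly in $s$, where $\mathbf e_{m_2}$ is the unit vector along $m_2$. This follows as in Sec. 3, since the other three coordinates form a closed system with smaller multipliers. The constant $A_2$ is independent of $s$ and is positive by Eq. (S16). By Eq. (S18), this direction has $\delta y<0$.
3. One step after a kick, the displacement from the target is $g^2\rho^2[\partial\Psi/\partial(g^2q)+O(\rho^2)]$. By Eqs. (S1) and (S18), this direction also has $\delta y<0$.

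For each of the three leading directions, $|\delta X|/|\delta y|$ is bounded independently of small $g$ and $s$. With $K$ large, all three lie in the narrower cone $|\delta X|\le K|\delta y|$.

The displacement from the saddle is the sum of the first vector and one of the other two, whose length is $\asymp\zeta$. The sum lies in the upper half-cone when $\zeta\le cs$, and in the lower half-cone when $Cs\le\zeta\le c$. Part (a) transfers both outcomes to the finite network. ∎
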